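# Periodicity of Shintani descent for all algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any algebraic group over a finite field. We prove that its $m$-th Shintani basis is periodic in $m$ up to roots of unity. Hence almost characters are well defined for $G$, and we show that they are eigenvectors of the twisting operator. This proves the first two parts of a conjecture of Deshpande. We also extend Shintani's lifting theorem from $\mathrm{GL}_n(\mathbb F_q)$ to general linear and unitary groups over finite local rings, and to unit groups of finite algebras.

## 1. Introduction

Let $k=\overline{\mathbb F}_q$ have characteristic $p$. Let $G$ be an algebraic group over $k$ with an $\mathbb F_q$-Frobenius map $F$. We identify $G$ with $G(k)$.

Suppose first that $G$ is connected. An $F$-stable irreducible character of $G^{F^m}$ extends to $G^{F^m}\rtimes\langle\sigma\rangle$, where $\sigma$ has order $m$ and acts as $F$. The norm map turns the restriction of the extension to $G^{F^m}\sigma$ into a class function on $G^F$. These functions form an orthonormal basis $B_m$, the *$m$-th Shintani basis*. For disconnected $G$, one treats all pure inner forms together [De1]. We recall this construction, and the twisting operator $\Theta$, in §2.

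### The problem and previous results

Deshpande conjectured that the following hold for all algebraic groups [De1, Theorem 1.7 and the remark after it].

- (i) For sufficiently divisible $m$, the basis $B_m$ is independent of $m$ up to roots of unity. Its members are then called *almost characters*.
- (ii) The almost characters are eigenvectors of $\Theta$.
- (iii) They are the trace functions of the $F$-stable character sheaves, in a theory of character sheaves yet to be constructed.

Shoji had proved (i) and (ii) for connected groups satisfying additional hypotheses ([Sho1]; see [De1, §1.1]). He proved (iii) for reductive groups with connected centre and for special linear groups, under restrictions on the characteristic [Sho2, Sho3]. Deshpande treated the case where $G^\circ$ is unipotent [De1], and then the case where $G^\circ$ is solvable, including periodicity in $m$ [De2, §5.5]. His proofs rest on the theory of character sheaves for those groups.

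For $\mathrm{GL}_n$, Shintani proved that every $B_m$ is the basis of irreducible characters, up to roots of unity [Shi]. Kawanaka [Ka] and Gyoja [Gy] obtained lifting theorems for unitary and other reductive groups, with restrictions.

### New results

**Theorem A.** *Let $G$ be any algebraic group over $k$ with a Frobenius map $F$. It need not be connected or affine. There is an integer $M\ge1$ such that:*

1. *If $m\equiv m'\pmod M$, then $B_m$ and $B_{m'}$ coincide up to multiplication of their members by roots of unity.*
2. *If $M\mid m$, then every member of $B_m$ is an eigenvector of $\Theta$.*

This proves (i) and (ii) in full. The proof uses neither character sheaves nor a classification of characters. We do not address (iii).

For a large class of groups that are in general neither reductive nor solvable, we determine $B_m$. Let $W=W(k)$ be the Witt ring, and let $R$ be an associative unital $W$-algebra of finite length over $W$. Let $\varphi$ be a ring automorphism or anti-automorphism of $R$, semilinear for the $q$-Frobenius of $W$. On $G=R^\times$, put $F(g)=\varphi(g)$ in the first case and $F(g)=\varphi(g)^{-1}$ in the second.

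For $g\in G^{F^m}$, the elements of $G^F$ that are $G$-conjugate to $gF(g)\cdots F^{m-1}(g)$ form a single conjugacy class $\mathrm N(g)$ of $G^F$ (see §7).

**Theorem B.** *For these groups and every $m\ge1$, there is a bijection $\theta\mapsto\chi$ from $\operatorname{Irr}(G^F)$ to $\operatorname{Irr}(G^{F^m})^F$ with the following property. For a suitable extension $\tilde\chi$ of $\chi$ and a sign $\varepsilon$,*
$$\tilde\chi(g\sigma)=\varepsilon\,\theta(\mathrm N(g))\qquad\text{for all }g\in G^{F^m}.$$

Let $\mathcal O$ be the ring of integers of a non-archimedean local field, with maximal ideal $\mathfrak p$. Theorem B gives unramified base change for all irreducible characters of $\mathrm{GL}_n(\mathcal O/\mathfrak p^s)$ and of the unramified unitary group $\mathrm U_n(\mathcal O/\mathfrak p^s)$. There is no restriction on $n$, $s$, $p$ or $m$. I know of no earlier proof for general $n$ and $s$.

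### The method

Imai and Tsushima [IT] obtain the Shintani lift of the unitary Weil representation from the action of Frobenius on the cohomology of an Artin–Schreier variety defined over a fixed small field. Twisted character values then become Lefschetz numbers. For Deligne–Lusztig varieties, a related use of Lefschetz numbers appears in [DM].

For a general group, no variety is known to afford a given representation. We work with a ternary convolution product which the twisted characters diagonalize. Its structure constants are Lefschetz numbers of varieties defined by Lang maps, the noncommutative analogues of Artin–Schreier maps. These varieties do not depend on $m$ (§4).

Together with a Kronecker-type finiteness argument (§3), this gives periodicity up to scalars. Brauer induction shows that the scalars are roots of unity (§6). The use of Brauer's theorem in this subject goes back to [Shi, Ka]. As in [HW, IT], we also use tensor induction (§7).

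## 2. Shintani bases

We use the commuting pairs of [De1, §§2–3]. Our conventions differ from those of [De1] by an inversion and complex conjugation, which do not affect the statements.

Work in $\widehat G=G\rtimes\langle F\rangle$, where $\langle F\rangle$ is infinite cyclic. For $a\in GF^m$ with $m\ge1$, some power of $a$ is a power of $F$, because $G$ is a union of finite groups $G^{F^d}$. Conjugation by $a$ is therefore a Frobenius map of $G$, and its fixed group $G^a$ is finite. By Lang's theorem, $GF^m$ is a finite union of $G$-conjugacy classes.

Let $X$ be the finite set of $G$-orbits on
$$\{(b,n): b\in GF,\ n\in G^b\}.$$
Put $h=|X|$, and let $z_x$ be the order of the stabilizer of a pair in $x$. Let $\mathcal C$ be the space of complex functions on $X$, with
$$\langle f,f'\rangle=\sum_{x\in X}z_x^{-1}f(x)\overline{f'(x)}.$$
For connected $G$, this is the space of class functions on $G^F$. The twisting operator is
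$$(\Theta f)(b,n)=f(nb,n).$$

Fix $m\ge1$. For $a\in GF^m$, put
$$S_a=\{b\in GF:ab=ba\},\qquad E_a=C_{\widehat G}(a)/\langle a\rangle.$$
We consider only those $a$ with $S_a\neq\emptyset$. Then $G^a$ is normal in $E_a$, with quotient $\mathbb Z/m$. We identify $S_a$ with its image in $E_a$, a coset generating this quotient.

The *norm map* $(a,b)\mapsto(b,b^ma^{-1})$ is a $G$-equivariant bijection from the commuting pairs in $GF^m\times GF$ to the pairs defining $X$. For $f\in\mathcal C$, write
$$f_a(b)=f(b,b^ma^{-1})\qquad(b\in S_a).$$
To give $f$ is to give a $G^a$-invariant function $f_a$ on $S_a$ for one $a$ in each conjugacy class. Writing $\operatorname{Av}$ for the average over a finite set, we have
$$\langle f,f'\rangle=\sum_a\operatorname{Av}_{S_a}\bigl(f_a\overline{f'_a}\bigr).$$

Every $E_a$-invariant $\chi\in\operatorname{Irr}(G^a)$ has an extension $\tilde\chi$ to $E_a$. Its *Shintani descent* is the function $e\in\mathcal C$ with $e_a=\tilde\chi|_{S_a}$, and with $e_{a'}=0$ for $a'$ not conjugate to $a$. Changing the extension multiplies $e$ by an $m$-th root of unity.

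By the orthogonality relations on a coset, one descent for each $(a,\chi)$ gives an orthonormal basis $B_m$ of $\mathcal C$. Let $\mathcal F_m$ be the set of $h$ lines spanned by the members of $B_m$. We call it the *$m$-th frame*.

## 3. Only finitely many frames occur

For a unit vector $e$, put $P_e=(e(x)\overline{e(y)})_{x,y\in X}$. The matrix $P_e$ and the line $\mathbb Ce$ determine each other.

**Lemma 1.** *The set $\{P_e:e\in B_m,\ m\ge1\}$ is finite. In particular, only finitely many frames occur.*

*Proof.* The values of $e\in B_m$ are cyclotomic integers. Any $\gamma\in\operatorname{Gal}(\mathbb Q^{\mathrm{ab}}/\mathbb Q)$ permutes the characters of $E_a$ that are irreducible on $G^a$. It therefore permutes the $h$ lines of $\mathcal F_m$. Since $\gamma$ commutes with complex conjugation, $\gamma(P_e)=P_{\gamma e}$.

Each entry of $P_e$ is thus an algebraic integer of degree at most $h$. As $\gamma e$ is a unit vector, all conjugates of the entry have absolute value at most $\max_xz_x$. Both bounds are independent of $m$, and only finitely many algebraic integers satisfy them. ∎

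## 4. The frames are periodic

Define a ternary product on $\mathcal C$, depending on $m$, by
$$\bigl(\{f,f',f''\}_m\bigr)_a(b)=\sum_{\substack{b_1,b_2,b_3\in S_a\\ b_1b_2^{-1}b_3=b}}f_a(b_1)\,\overline{f'_a(b_2)}\,f''_a(b_3).$$

**Lemma 2.** *If $e\in B_m$ comes from $(a,\chi)$, put $D_e=|G^a|/\chi(1)$. Then*
$$\{f,f',f''\}_m=\sum_{e\in B_m}D_e^2\,\langle f,e\rangle\,\overline{\langle f',e\rangle}\,\langle f'',e\rangle\,e.$$

*Proof.* It suffices to take the three arguments in $B_m$. The product vanishes unless they belong to the same $a$. Suppose they come from $\chi_1,\chi_2,\chi_3\in\operatorname{Irr}(G^a)$. For $g\in G^a$ and $b\in S_a$, Schur's orthogonality relations for the matrix coefficients of $G^a$ give
$$\sum_{y\in S_a}\tilde\chi_1(gy)\tilde\chi_2(y^{-1})=\delta_{\chi_1,\chi_2}\frac{|G^a|}{\chi_1(1)}\chi_1(g),$$
$$\sum_{g\in G^a}\chi_1(g)\tilde\chi_3(g^{-1}b)=\delta_{\chi_1,\chi_3}\frac{|G^a|}{\chi_1(1)}\tilde\chi_3(b).$$
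Apply these in turn, with $g=b_1b_2^{-1}$. ∎

Call a sequence indexed by $m\geq 1$ a *power sum* if it is a finite complex linear combination of sequences $m\mapsto\alpha^m$ with $\alpha\in\mathbb C^\times$.

**Lemma 3.** *For fixed $f_0,f_1,f_2,f_3\in\mathcal C$, the sequence $\langle\{f_1,f_2,f_3\}_m,f_0\rangle$ is a power sum.*

*Proof.* It suffices to treat $\{\delta_{x_1},\delta_{x_2},\delta_{x_3}\}_m(x_0)$, where $\delta_x$ is the indicator function of $x\in X$. Represent $x_i$ by $(t_i,n_i)$, with $t_i=g_iF$. Put $\mathcal L_i(y)=y^{-1}g_iF(y)$, and define the closed subvariety
$$Y=\{(y_1,y_2,y_3)\in G^3:\ \mathcal L_1(y_1)\,\mathcal L_2(y_2)^{-1}\,\mathcal L_3(y_3)=g_0\}.$$
With $b_i=y_i^{-1}t_iy_i$, its equation reads $b_1b_2^{-1}b_3=t_0$.

Define two maps of $G^3$ by
$$\Phi(y)_i=t_iy_it_0^{-1}=g_iF(y_i)g_0^{-1},\qquad \tau(y)_i=n_i^{-1}y_in_0.$$
They replace $b_i$ by $t_0b_it_0^{-1}$ and $n_0^{-1}b_in_0$ respectively, so both preserve $Y$. They commute, and $\tau$ has finite order.

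The map $\Phi$ is $F$ followed by a translation, and $\Phi^d=F^d$ for some $d\ge1$. Hence $\Phi$ is a Frobenius map of the quasi-projective variety $Y$. So is $\tau\Phi^m$ for every $m\ge1$.

Put $a_i=n_i^{-1}t_i^m$. Then $(\tau\Phi^m)(y)_i=a_iy_ia_0^{-1}$. Thus $y$ is fixed exactly when $y_i^{-1}a_iy_i=a_0$ for $i=1,2,3$. Equivalently,
$$y_i^{-1}(t_i,n_i)y_i=(b_i,b_i^ma_0^{-1})\qquad(i=1,2,3).$$
A fixed point therefore gives a triple $(b_1,b_2,b_3)\in S_{a_0}^3$ counted by the ternary product at $x_0$. Each such triple comes from exactly $z_{x_1}z_{x_2}z_{x_3}$ fixed points.

Choose a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. The Grothendieck–Lefschetz trace formula gives
$$z_{x_1}z_{x_2}z_{x_3}\,\{\delta_{x_1},\delta_{x_2},\delta_{x_3}\}_m(x_0)=\sum_j(-1)^j\operatorname{Tr}\bigl(\tau^*(\Phi^*)^m\mid H^j_c(Y,\overline{\mathbb Q}_\ell)\bigr).$$
The operators $\tau^*$ and $\Phi^*$ commute, are invertible, and do not depend on $m$. Triangularizing them simultaneously proves the lemma. ∎

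**Proposition 4.** *There is $M_G\ge1$ such that $\mathcal F_m$ depends only on $m$ modulo $M_G$.*

*Proof.* For each of the finitely many frames $\mathcal F$ that occur, choose unit vectors $f_1,\dots,f_h$ on its lines. Put
$$u_{\mathcal F}(m)=\sum_{i\ne j}\langle\{f_i,f_j,f_j\}_m,f_i\rangle.$$
By Lemma 2,
$$u_{\mathcal F}(m)=\sum_{e\in B_m}D_e^2\sum_{i\ne j}|\langle f_i,e\rangle|^2\,|\langle f_j,e\rangle|^2.$$
This vanishes exactly when each $e\in B_m$ is proportional to some $f_i$. Thus
$$u_{\mathcal F}(m)=0\iff\mathcal F_m=\mathcal F.\tag{1}$$
In particular, $\prod_{\mathcal F}u_{\mathcal F}(m)=0$ for all $m\ge1$.

By Lemma 3, each $u_{\mathcal F}$ is a power sum. Let $\Lambda\subset\mathbb C^\times$ be the group generated by the finitely many bases $\alpha$ involved. Let $M_G$ be the order of its torsion subgroup. Then $\Lambda'=\{\alpha^{M_G}:\alpha\in\Lambda\}$ is free abelian.

By Vandermonde's determinant, the sequences $(\beta^s)_{s\ge0}$ with $\beta\in\Lambda'$ are linearly independent. Their span is therefore a ring isomorphic to the Laurent polynomial ring $\mathbb C[\Lambda']$, which is an integral domain.

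Fix $1\le m_1\le M_G$. The sequences $s\mapsto u_{\mathcal F}(m_1+sM_G)$ lie in this domain, and their product is zero. So one of them vanishes identically. By (1), the frame $\mathcal F_{m_1+sM_G}$ is the same for all $s\ge0$. ∎

## 5. The twisting operator

By Lemma 1, there is $m_0$ such that all the matrices $P_e$ have entries in $\mathbb Q(\mu_{m_0})$. Choose $m_0$ to be divisible also by $|G^b|$ for every $b\in GF$.

**Proposition 5.** *If $m_0\mid m$, every $e\in B_m$ is an eigenvector of $\Theta$.*

*Proof.* Let $e$ come from the character $\tilde\chi$ of $E_a$. Choose $s\equiv1\pmod m$ divisible by every prime that divides $|E_a|$ but not $m$. Then $j=1+ms$ is prime to $|E_a|$.

Let $\gamma\in\operatorname{Gal}(\mathbb Q^{\mathrm{ab}}/\mathbb Q)$ raise $|E_a|$-th roots of unity to the $j$-th power. It fixes $\mathbb Q(\mu_m)$, so $P_{\gamma e}=P_e$. Hence $\gamma e$ is proportional to $e$. We show that $\gamma e=\Theta e$.

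For any pair $(b,n)$ we have $n^m=1$. So $(b,n)$ and $(nb,n)$ correspond under the norm map to commuting pairs with the same first member, namely $n^{-1}b^m$. If this is not conjugate to $a$, both $\gamma e$ and $\Theta e$ vanish at $(b,n)$.

Otherwise we may assume that it equals $a$. In $E_a$ we then have $b^m=n$, and so $b^j=n^sb=nb$. Therefore
$$(\gamma e)(b,n)=\tilde\chi(b^j)=\tilde\chi(nb)=e(nb,n).\qquad∎$$

## 6. The scalars are roots of unity

If $e\in B_m$ and $ce\in B_{m'}$, then $c\in\mathbb Q^{\mathrm{ab}}$ and $c\bar c=1$. This alone does not make $c$ a root of unity. We must also control its valuations.

Fix a prime $r$, possibly equal to $p$. Let $v$ be a valuation of $\overline{\mathbb Q}\subset\mathbb C$ with $v(r)=1$, and let $\mathcal O_v$ be its valuation ring. For a function $f$ on a finite set with values in $\overline{\mathbb Q}$, put $v(f)=\min_xv(f(x))$. Let $L_{m,v}(G)$ be the $\mathcal O_v$-span of $B_m$. We will show that this lattice is periodic in $m$.

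### 6.1. An integrality criterion

We use the following observation.

**(∗)** Let $\lambda$ be the character of a representation with finite image, and let $b$ normalize a finite subgroup $H_0$. Then $\operatorname{Av}_{H_0b}\lambda$ is an algebraic integer, because it is the trace of $b$ on the $H_0$-invariants.

A finite group is *$r$-elementary* if it is the direct product of an $r$-group and a cyclic group of order prime to $r$.

**Lemma 6.** *A function $f:X\to\overline{\mathbb Q}$ lies in $L_{m,v}(G)$ if and only if*
$$\operatorname{Av}_{H\cap S_a}(f_a\bar\lambda)\in\mathcal O_v\tag{2}$$
*for all $a\in GF^m$, all $r$-elementary subgroups $H\le E_a$ meeting $S_a$, and all $\lambda\in\operatorname{Irr}(H)$.*

*Proof.* Necessity follows from (∗).

Conversely, extend $f_a$ by zero to a class function on $E_a$. Frobenius reciprocity shows that $\operatorname{Av}_{S_a}\bigl(f_a\overline{\operatorname{Ind}_H^{E_a}\lambda}\bigr)$ equals the average in (2) if $H$ meets $S_a$, and is zero otherwise.

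By Brauer's theorem [Se, Chapter 10], every character of $E_a$ is a $\mathbb Z_{(r)}$-linear combination of characters induced from $r$-elementary subgroups. So (2) implies $\langle f,e\rangle\in\mathcal O_v$ for all $e\in B_m$. ∎

For such an $H$, choose $b\in H\cap S_a$. Then
$$H\cap G^a=C\times P,\qquad H\cap S_a=CPb,\qquad b^ma^{-1}\in CP.\tag{3}$$
Here $P$ is a finite $r$-group normalized by $b$, and $C$ is cyclic of order prime to $r$. Since $C$ is central in $H$, it lies in $G^b$.

### 6.2. Special groups

Call a torsion group *$r$-special* if it has an abelian normal subgroup whose elements have order prime to $r$, such that all elements of the quotient have $r$-power order. Subgroups of $r$-special groups are $r$-special.

**Lemma 7.** *Let $N$ be an $r$-special normal subgroup of a finite group $E$, and let $S$ be a coset of $N$. Let $\tilde\chi$ be a character of $E$ that is irreducible on $N$. Then $v(\tilde\chi|_S)$ is the same for all valuations $v$ with $v(r)=1$.*

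*Proof.* Let $A$ be the abelian normal $r$-complement of $N$. It is normal in $E$. Decompose the representation of $\tilde\chi$ into its nonzero $A$-isotypic spaces $V_\eta$, and fix one $\eta$. By Clifford's theorem, $N$ permutes these spaces transitively, and the stabilizer $N_\eta$ acts irreducibly on $V_\eta$. Let $\psi$ be the character of $E_\eta$ on $V_\eta$.

By transitivity, each value of $\tilde\chi$ on $S$ is a sum of values of $\psi$ on $S\cap E_\eta$. Conversely, for $y\in S\cap E_\eta$,
$$\psi(y)=|A|^{-1}\sum_{x\in A}\eta(x)^{-1}\tilde\chi(xy).$$
Hence $v(\tilde\chi|_S)=v(\psi|_{S\cap E_\eta})$.

The image of $N_\eta$ in $\mathrm{GL}(V_\eta)$ is the product of a group of scalars and a unique Sylow $r$-subgroup $Q$. So $Q$ acts irreducibly. Write the image of $y\in E_\eta$ as $y_ry'$, the product of its $r$-part and its $r'$-part. Then $Q'=\langle Q,y_r\rangle$ is a normal Sylow subgroup of $Q'\langle y'\rangle$, and it acts irreducibly.

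The character of $Q'$ on $V_\eta$ has a unique extension to $Q'\langle y'\rangle$ whose determinant has $r$-power order [Is, Corollary 6.28]. By uniqueness, this extension takes values in $\mathbb Q(\mu_{r^\infty})$. Any other extension is its product with a linear character.

Thus $\psi(y)$ is a root of unity times an element of $\mathbb Q(\mu_{r^\infty})$. That field has only one place above $r$, so $v(\psi(y))$ is independent of $v$. ∎

**Corollary 8.** *Let $K$ be an $r$-special algebraic group with a Frobenius map. Then $v(e)=v(\bar e)$ for all $e\in B_m(K)$, and $L_{m,v}(K)$ depends only on $m$ modulo $M_K$.*

*Proof.* For the first assertion, apply Lemma 7 to $v$ and to its composite with complex conjugation.

Let $m\equiv m'\pmod{M_K}$. By Proposition 4, every member of $B_{m'}(K)$ has the form $ce$ with $e\in B_m(K)$ and $c\bar c=1$. The first assertion, for $e$ and for $ce$, gives $v(c)=v(\bar c)$. Since $v(\bar c)=-v(c)$, we get $v(c)=0$. ∎

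### 6.3. Finitely many special subgroups suffice

**Lemma 9.** *Let $t\in GF$. There is a finite set $\mathcal K(t,r)$ of closed, $t$-stable, $r$-special subgroups of $G$ with the following property. Let $P\le G$ be a finite $t$-stable $r$-group, and let $C\le G^t$ be a cyclic $r'$-group centralizing $P$. Then $CP$ lies in a member of $\mathcal K(t,r)$.*

*Proof.* It suffices to treat $C=1$. Indeed, there are finitely many possible $C$. If a special group $K_0$ contains $P$, then $C\cdot C_{K_0}(C)$ is special and contains $CP$.

Suppose first that $G$ is affine. Embed it in some $\mathrm{GL}_d$ so that $t$ acts by raising matrix entries to the $q$-th power. The $t$-stable subspaces of $M_d(k)$ are defined over $\mathbb F_q$, so there are finitely many of them.

*Case $r=p$.* The span $J$ of $\{u-1:u\in P\}$ is a $t$-stable subalgebra. It is nilpotent because $P$ is unitriangularizable. The closed unipotent group $G\cap(1+J)$ contains $P$ and is $p$-special. Only finitely many such groups arise.

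*Case $r\ne p$.* In a suitable basis $P$ is monomial. Its diagonal subgroup $P_1$ is normal, has index dividing $d!$, and is generated by at most $d$ elements. Hence
$$P_2=\langle u^{d!}:u\in P\rangle\le P_1$$
is characteristic in $P$, of index at most $(d!)^{d+1}$.

Let $D$ be the intersection of $G$ with the linear span of $P_2$. It is a closed diagonalizable subgroup normalized by $P$ and $t$, and only finitely many $D$ arise. Put $T=D^\circ$. The group $TP$ is $r$-special, as one sees by taking the subgroup of $r'$-elements of $T$.

For fixed $D$, the group $TP/T$ is a $t$-stable subgroup of $N_G(T)/T$ of order at most $s=[D:T](d!)^{d+1}$. It is therefore fixed pointwise by $t^{s!}$. A Frobenius map has finitely many fixed points, so only finitely many groups $TP$ arise.

Now let $G$ be arbitrary. Its largest anti-affine subgroup $A$ is normal and $t$-stable, and $G/A$ is affine. Over a finite field, $A$ is an abelian variety [Br]. Take the inverse images of the groups just constructed for $G/A$.

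For $r=p$, these are extensions of $p$-groups by the abelian group $A$. For $r\ne p$, the inverse image of $T$ is abelian, because its derived group is connected, affine and contained in $A$. In both cases we obtain extensions of $r$-groups by abelian torsion groups, and these are $r$-special. ∎

### 6.4. Proof of Theorem A

Let $t$ run through representatives of the $G$-classes in $GF$, and let $K$ run through $\mathcal K(t,r)$. Give $K$ the Frobenius map $t$. Restriction of functions on pairs defines a map $f\mapsto f|_K$, which does not depend on $m$. We claim that
$$f\in L_{m,v}(G)\iff f|_K\in L_{m,v}(K)\ \text{ for all these }(K,t).\tag{4}$$

Every condition (2) for $K$ is also a condition for $G$. Conversely, take a condition for $G$, and use the notation of (3). After conjugating, $b$ is one of the representatives $t$. Lemma 9 gives $K\supset CP$. By (3), we have $a\in Kt^m$, and $H$ lies in the group $E_a$ formed for $K$. So this is a condition for $K$, and (4) follows.

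By (4) and Corollary 8, the lattice $L_{m,v}(G)$ is periodic in $m$. It has a period $M(r)$ that works for every $v$ above $r$.

Put $z=\prod_xz_x$. Let $M$ be a common multiple of $M_G$, $m_0$, and the $M(r)$ for $r\mid z$. Part 2 of the theorem is then Proposition 5.

For part 1, let $m\equiv m'\pmod M$ and $e'\in B_{m'}$. By Proposition 4, $e'=ce$ with $e\in B_m$. Let $v$ lie above a prime $r$.

- If $r\mid z$, then $L_{m,v}(G)=L_{m',v}(G)$. So $c$ and $c^{-1}$ both lie in $\mathcal O_v$.
- If $r\nmid z$, then $\sum_xz_x^{-1}e(x)\overline{e(x)}=1$ and the integrality of the values give $v(e)=0$. Likewise $v(e')=0$, so $v(c)=0$.

Thus $c$ is an algebraic integer. As $c\in\mathbb Q^{\mathrm{ab}}$ and $c\bar c=1$, all its conjugates have absolute value $1$. By Kronecker's theorem, $c$ is a root of unity. ∎

## 7. Shintani lifting over finite rings

Let $R,\varphi,G,F$ be as in Theorem B. By Lang's theorem, $R=R^\varphi\otimes_{W(\mathbb F_q)}W$. Witt coordinates make $R$ an affine space over $k$, and make its open subset $G=R^\times$ a connected algebraic group with Frobenius map $F$. This is Greenberg's construction [Gr].

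Every $W$-submodule of $R$ is the image of an affine space, so it is irreducible. Hence every centralizer $C_G(x)=C_R(x)^\times$ is connected. If $x\in G^F$, then $C_R(x)$ is $\varphi$-stable, so $C_G(x)$ is again a group of the kind in Theorem B.

Similarly, let $I\subset R$ be a nilpotent, $\varphi$-stable $W$-subalgebra. With its own Witt coordinates, $1+I$ is a connected unipotent group with Frobenius map $F$. Its centralizers $1+C_I(u)$ are connected.

Since centralizers are connected, Lang's theorem shows that $G$-conjugate elements of $G^F$ are $G^F$-conjugate. So for $\theta\in\mathcal C$, the value $\theta(b,n)$ depends only on the $G$-class of $n$. We denote it by $\theta[n]$. This also justifies the definition of $\mathrm N(g)$.

We use two published results.

**(U)** *If $K$ is a connected unipotent group with connected centralizers, then $B_m(K)$ equals $\operatorname{Irr}(K^F)$ up to scalars.* Indeed, the $\mathbb L$-packets of such a group are singletons [Bo], and Shintani descent respects the decomposition into $\mathbb L$-packets [De1, §6].

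These scalars are units at every $v$ above $p$. This follows as in Corollary 8, since an ordinary character $\eta$ satisfies $\bar\eta(n)=\eta(n^{-1})$, and hence $v(\bar\eta)=v(\eta)$.

**(S)** *If $L$ is connected reductive with simply connected derived group, every irreducible $kL^F$-module is the restriction of a rational $L$-module.* This is Steinberg's restriction theorem, in the form given in [He, Appendix].

Statement (S) applies to $L=(R/\operatorname{rad}R)^\times$, a product of general linear groups. The map $G^F\to L^F$ is surjective, and its kernel is a $p$-group. Consequently, every irreducible $kG^F$-module extends to $G$.

**Proposition 10.** *Every character $\theta$ of $G^F$ lies in $L_{m,v}(G)$, for all $m$ and all $v$.*

*Proof.* Let $v$ lie above $r$. We verify (2), using the notation of (3). Since $G$ is connected, we may conjugate so that $b=F$.

Write $F^ma^{-1}=c_0u_0$ with $c_0\in C$ and $u_0\in P$. Put $a'=c_0a=u_0^{-1}F^m$. This element centralizes $P$ and $F$. For $u\in P$, put $\nu(u)=(uF)^m(a')^{-1}\in P$. Then
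$$(cuF)^ma^{-1}=c^mc_0\,\nu(u)\qquad(c\in C,\ u\in P).$$
The group $C$ has order prime to $r$, and acts by scalars in the representation of $\lambda$. So it suffices to show that, for each $x\in C$,
$$\operatorname{Av}_{u\in P}\ \theta[x\nu(u)]\,\overline{\lambda(uF)}\in\mathcal O_v.$$

Let $G'=C_G(x)$, which contains $P$. Decompose the restriction of $\theta$ to $G'^F$ into irreducible characters. On each of them, $x$ acts by a root of unity. It therefore suffices to prove
$$\operatorname{Av}_{u\in P}\ \theta'[\nu(u)]\,\overline{\lambda(uF)}\in\mathcal O_v\tag{5}$$
for $\theta'\in\operatorname{Irr}(G'^F)$, where the brackets now refer to $G'$.

*Case $r\ne p$.* On $p$-regular elements, $\theta'$ is an integral combination of irreducible Brauer characters. By (S) for $G'$, it agrees there with the Brauer character $\beta$ of a virtual $k$-representation of $G'$. This function is invariant under $G'$-conjugation, so $\theta'[\nu(u)]=\beta(\nu(u))$.

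Since $p\nmid|P|$, the restriction $\beta|_P$ is a difference of ordinary characters. The finite group $P\langle F\rangle/\langle a'\rangle$ contains $P$ as a normal subgroup with cyclic quotient of order $m$, generated by $F$. For a character $\beta_1$ of $P$, the tensor-induced character takes at $uF$ the value
$$\beta_1((uF)^m)=\beta_1(\nu(u))$$
by [GI, §2]. Hence (5) follows from (∗).

*Case $r=p$.* Let $I$ be the $W$-span of $\{u-1:u\in P\}$. It is a $\varphi$-stable subalgebra. It is nilpotent, being an image of the augmentation ideal of $(W/p^s)[P]$ for some $s$. Put $K=1+I$, so that $P\le K\le G'$.

By (U), the restriction of $\theta'$ to $K^F$ lies in $L_{m,v}(K)$. Thus $uF\mapsto\theta'[\nu(u)]$ is the restriction of an $\mathcal O_v$-linear combination of characters of the group $E_{a'}$ formed for $K$. Again (5) follows from (∗). ∎

**Proof of Theorem B.** Let $\theta\in\operatorname{Irr}(G^F)$, and write $\theta=\sum_{e\in B_m}c_ee$. By Proposition 10, the $c_e$ are cyclotomic integers. The identity $\sum|c_e|^2=1$ holds in every complex embedding. By Kronecker's theorem, exactly one $c_e$ is nonzero, and it is a root of unity $\zeta$. Since both bases are orthonormal, this defines a bijection $\theta\mapsto\chi$.

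Take $a=F^m$, so that $E_a=G^{F^m}\rtimes\langle\sigma\rangle$. We have
$$\theta[y^m]=\zeta\,\tilde\chi(y)\qquad(y\in G^{F^m}\sigma).\tag{6}$$
Let $\gamma\in\operatorname{Gal}(\mathbb Q^{\mathrm{ab}}/\mathbb Q(\mu_m))$. It acts on $|E_a|$-th roots of unity by an exponent $j\equiv1\pmod m$. Applying $\gamma$ to (6) gives
$$\theta[y^{mj}]=\gamma(\zeta)\,\tilde\chi(y^j).$$
The map $y\mapsto y^j$ permutes the coset, so comparison with (6) gives $\gamma(\zeta)=\zeta$.

Therefore $\zeta\in\pm\mu_m$. Multiplying $\tilde\chi$ by a linear character of $\langle\sigma\rangle$ makes $\zeta=\pm1$. Since $(g\sigma)^m=gF(g)\cdots F^{m-1}(g)$, equation (6) is the required identity. ∎
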